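\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dv}{div}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\grad}{\nabla}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
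\newcommand{\bz}{\mathbf z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bph}{\boldsymbol\varphi}
\newcommand{\bPs}{\boldsymbol\Psi}
\newcommand{\sV}{\mathcal V}
\newcommand{\sT}{\mathcal T}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sP}{\mathcal P}
\newcommand{\sD}{\mathcal D}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tmu}{\tilde\mu}

\begin{document}

\title[Uniqueness of Flows with Bounded Strain Rate]
{Uniqueness of Flows with Bounded Strain Rate in Fluids with Discontinuous Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

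\begin{abstract}
An incompressible viscous fluid, whose density and viscosity are carried by the flow and are merely bounded and measurable, is studied in a bounded Lipschitz domain in two or three dimensions. It is proved that a solution with bounded strain rate, whose velocity satisfies some mild additional estimates, is the only finite-energy weak solution, in the sense of P.-L.~Lions, with its initial data. The jumps in the viscosity may be of any size and vacuum is allowed. In particular, weak-strong uniqueness holds for two immiscible fluids with different viscosities and no surface tension. The proof adapts the method of John and of Spector \& Spector from Finite Elasticity, in which a pointwise bound on the strain is converted to a bound in $\BMO$ and one solution serves as a reference configuration for the other. Since the deformation that relates the two solutions is not known to be weakly differentiable, it is replaced by a sequence of bi-Lipschitz truncations.
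\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the uniqueness of the motion of an inhomogeneous, incompressible, viscous fluid that fills a bounded container $\Om\subset\R^n$, $n=2$ or $n=3$. The density $\rho$, viscosity $\mu$, velocity $\bv$, and pressure $\pi$ satisfy
\be\label{eqn:NS}
\begin{gathered}
(\rho\bv)_t+\dv(\rho\bv\otimes\bv)-\dv(2\mu\bD\bv)+\grad\pi=\rho\bff,
\qquad \dv\bv=0,\\
\rho_t+\dv(\rho\bv)=0,\qquad \mu_t+\dv(\mu\bv)=0,
\end{gathered}
\ee
with $\bv=\mathbf 0$ on $\partial\Om$. Here $\bD\bv:=\tfrac12[\grad\bv+(\grad\bv)^{\mathrm T}]$ is the \emph{strain rate}. System \eqref{eqn:NS} includes the case in which $\mu$ is a given function of $\rho$. When $\rho$ and $\mu$ take two values it describes two immiscible fluids without surface tension.

Global weak solutions with finite energy were constructed by Lions~\cite[Chapter~2]{Li96} and, for immiscible fluids, by Nouri \& Poupaud~\cite{NP95} (see, also, \cite{Ab07,GT94}). A basic test of this notion of solution is whether it singles out the classical solution when there is one. Lions~\cite[Section~2.5]{Li96} showed that it does, provided that the density of the classical solution has a gradient in a suitable Lebesgue space. That assumption excludes every interface. As far as we know, the question has remained open whenever the viscosity has a jump, even for one smooth drop.

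We give an affirmative answer that requires no regularity of the density or the viscosity. Let $(\trho,\tmu,\bu)$ be a weak solution that satisfies, for some $\alpha\in(0,\frac12)$,
\be\label{eqn:regular}
\begin{aligned}
t^\alpha\bD\bu&\in L^2(0,T;L^\infty),&\qquad t^\alpha\bu_t&\in L^2(0,T;L^3),\\
\bu&\in L^\infty(0,T;H^1_0),& t^\alpha\bu&\in L^\infty(0,T;L^\infty).
\end{aligned}
\ee
We prove, in Theorem~\ref{thm:main}, that \emph{there is no other weak solution with the same initial data.} Every Lipschitz velocity field satisfies \eqref{eqn:regular}. The weights allow for the initial layer that is expected when the initial velocity is only in $H^1$.

Let us explain the difficulty. The usual energy estimate for $\bz:=\bv-\bu$ has the form
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Om\rho|\bz|^2\dd\bx+\int_\Om2\mu|\bD\bz|^2\dd\bx
\le-\int_\Om2(\mu-\tmu)\bD\bu:\bD\bz\dd\bx+\cdots.
\]
If a smooth interface is displaced by a distance $h$, then the $L^2$-norm of $\mu-\tmu$ is of order $h^{1/2}$, rather than $h$, and Gronwall's inequality does not apply. For a measurable viscosity there is no rate at all.

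Our approach comes from Elasticity. John~\cite{Jo72} proved the uniqueness of equilibrium solutions with small strains, and Spector \& Spector~\cite{SS19} extended his theorem to mixed boundary conditions and to small differences of strains. We borrow three ideas from \cite{SS19}. First, a pointwise bound on the strain yields a bound on the whole gradient in $\BMO$, because the relevant rigidity estimate has the same constant on every cube. Second, such a bound can take the place of an $L^\infty$ bound in a cubic remainder. Third, two solutions should be compared after one of them has been made the reference configuration.

Accordingly, let $\bX$ and $\bY$ be the motions generated by $\bu$ and $\bv$, and let $\bPs:=\bY\circ\bX^{-1}$. Then $\mu\circ\bPs=\tmu$. If one compares $\bv$ with $\bu\circ\bPs^{-1}$, the difference of the viscosities formally disappears. What is left is the cubic remainder
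\be\label{eqn:cubic}
\int_\Om\big(|\grad\bu|+|p|\big)\,|\grad\bPs-\bI|\,|\grad(\bv\circ\bPs-\bu)|\dd\bx,
\ee
where $p$ is the pressure that accompanies $\bu$. Hypothesis \eqref{eqn:regular} gives no pointwise bound on $\grad\bu$ or $p$, but it does bound both in $\BMO(\Om)$.

There is, however, an obstacle that has no counterpart in \cite{Jo72,SS19}. The motion of a weak solution is not known to lie in any Sobolev space. Thus \eqref{eqn:cubic} is not defined and $\bu\circ\bPs^{-1}$ is not a test function. We show that $\bY-\bX$ has a small Lipschitz constant off an exceptional set of particles, and that the measure of this set is \emph{quadratic} in the difference of the strain rates that the particles experience in the two motions. The exceptional particles therefore contribute an error of the same order as \eqref{eqn:cubic}. On a short time interval we replace $\bY$ by a bi-Lipschitz motion that agrees with it on the other particles. This is done with a \emph{linear} operator, which commutes with differentiation in time. The exceptional set is then updated and the argument repeated.

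Some of our tools have a long history. The estimate of flows by maximal functions along trajectories is due to Crippa \& De~Lellis~\cite{CD08}. Lipschitz truncation was used by Acerbi \& Fusco~\cite{AF84} and, in the proof of Geometric Rigidity, by Friesecke, James, \& M\"uller~\cite{FJM02}; our operator is modeled on the extension operator in \cite{HKT08}. The balance, on a short time interval, between exponential growth and an exponentially small error goes back to Yudovich~\cite{Yu63}.

Much is known when the viscosity is \emph{constant}. Uniqueness with a discontinuous density was obtained in Lagrangian coordinates by Danchin \& Mucha~\cite{DM12,DM19}. For results within the class of weak solutions see Hao, Shao, Wei, \& Zhang~\cite{HSWZ}, Crin-Barat, De~Nitti, \v Skondri\'c, \& Violini~\cite{CDSV}, and Wang~\cite{Wa26}. When the viscosity is discontinuous, Desjardins~\cite{De97} found additional regularity for planar flows with a small viscosity contrast. Paicu \& Zhang~\cite{PZ20}, Gancedo \& Garc\'ia-Ju\'arez~\cite{GG23}, and Liao \& Zimmermann~\cite{LZ24} constructed global solutions in the plane whose velocity is Lipschitz in space; the uniqueness known for these solutions is among competitors that are also regular. The result closest to ours is that of Fischer \& Hensel~\cite{FH20}, who proved weak-strong uniqueness for two fluids with different viscosities in the presence of \emph{surface tension}. They, too, modify the regular velocity to account for the displaced jump in its gradient. Their argument needs a smooth interface, and it controls the error in the interface by means of the surface energy, which is absent from \eqref{eqn:NS}.

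In three dimensions some hypothesis on one of the solutions is needed even when $\rho$ and $\mu$ are constant; see the examples of nonuniqueness in \cite{ABC22,HQSZ}. We do not decide whether every planar weak solution of \eqref{eqn:NS} is unique. The strain rate may be unbounded at a corner of an interface, and our theorem does not then apply. Nor do we treat unbounded domains.

In Section~\ref{sec:BMO} we collect the estimates in $\BMO$, and in Section~\ref{sec:trunc} we construct the truncation operator. In Section~\ref{sec:fluids} we define weak solutions and state the main theorem with two of its consequences. The change of reference configuration is carried out in Section~\ref{sec:CRC}. The proofs are completed in Section~\ref{sec:unique}.

\part*{Part I: Mean Oscillation and Truncation}

\section{Functions of Bounded Mean Oscillation}\label{sec:BMO}

\subsection{Preliminaries}

Throughout, $\Om\subset\R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain, $\Om^c:=\R^n\setminus\Om$, and $\|\cdot\|_q$ is the norm in $L^q(\Om)$. Functions on $\Om$ are extended by zero. We write
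\[
\sV:=\{\bz\in H^1_0(\Om;\R^n):\dv\bz=0\}.
\]
For $\bz\in H^1_0$ one has $\|\bz\|_6\le C\|\grad\bz\|_2$ and Korn's inequality $\|\grad\bz\|_2^2\le2\|\bD\bz\|_2^2$. The letter $Q$ denotes a cube, $\langle\psi\rangle_S$ is the average of $\psi$ over $S$, and
\[
[\psi]_{\BMO(\Om)}:=\sup_{Q\subset\Om}\big\langle|\psi-\langle\psi\rangle_Q|\big\rangle_Q,
\qquad
\|\psi\|_{\exp}:=\inf\big\{s>0:\langle e^{|\psi|/s}\rangle_\Om\le2\big\}.
\]
The last norm dominates each $L^q$-norm, $q<\infty$. It is unchanged by composition with a measure-preserving map of $\Om$. By convexity, composition with a bi-Lipschitz map of $\Om$ changes it by at most a constant factor.

It is shown in \cite[Theorem~2.8]{SS19} that $\BMO(\Om)\cap L^1(\Om)$ is embedded in every $L^q(\Om)$, $q<\infty$. We need the limiting form of this fact.

\begin{proposition}\label{prop:JN}
If $\psi\in L^1(\Om)$ and $\langle\psi\rangle_\Om=0$, then $\|\psi\|_{\exp}\le C(\Om)[\psi]_{\BMO(\Om)}$.
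\end{proposition}

\begin{proof}
By Jones' theorem~\cite{Jo80}, $\psi$ has an extension to $\BMO(\R^n)$ with comparable seminorm. The John-Nirenberg inequality~\cite{JN61}, on a cube that contains $\Om$, gives $\|\psi-c\|_{\exp}\le C[\psi]_{\BMO(\Om)}$ for some constant $c$. Finally, $|c|\le\langle|\psi-c|\rangle_\Om$.
\end{proof}

\subsection{A Substitute for Pointwise Bounds}

The next lemma will be applied to the remainder \eqref{eqn:cubic}.

\begin{lemma}\label{lem:product}
There is a constant $C=C(\Om)$ such that, for every $\lambda\ge1$,
\[
\|\psi\theta\|_2\le C\|\psi\|_{\exp}\big(\lambda\|\theta\|_2+e^{-\lambda}\|\theta\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Assume that $\|\psi\|_{\exp}=1$. The set where $|\psi|\le4\lambda$ contributes at most $4\lambda\|\theta\|_2$. On its complement $\psi^2\le Ce^{|\psi|/2}\le Ce^{-2\lambda}e^{|\psi|}$, and $\int_\Om e^{|\psi|}\dd\bx\le2|\Om|$.
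\end{proof}

We now follow the passage from rigidity on cubes to $\BMO$ in \cite[Proposition~4.3]{SS19}. The same reasoning applies to the pressure.

\begin{lemma}\label{lem:rigidity}
Let $\bz\in H^1_0(\Om;\R^n)$. Suppose that $p\in L^2(\Om)$ has mean zero and satisfies $\grad p=\dv\bS+\bh$ in $\Om$. Then
\[
\|\grad\bz\|_{\exp}\le C\|\bD\bz\|_\infty,\qquad
\|p\|_{\exp}\le C\big(\|\bS\|_\infty+\|\bh\|_3\big).
\]
\end{lemma}

\begin{proof}
Let $Q\subset\Om$ have side $\ell$. The inequalities of Korn and Ne\v cas state that
\begin{align*}
\|\grad\bz-\langle\grad\bz\rangle_Q\|_{L^2(Q)}&\le C\|\bD\bz\|_{L^2(Q)},\\
\|p-\langle p\rangle_Q\|_{L^2(Q)}&\le C\sup\Big\{\int_Qp\dv\bph\dd\bx:\ \bph\in H^1_0(Q),\ \|\grad\bph\|_2\le1\Big\}.
\end{align*}
By scaling, $C$ does not depend on $Q$. Each such $\bph$ satisfies $\|\bph\|_{3/2}\le C\ell|Q|^{1/6}\le C(\Om)|Q|^{1/2}$, since $n\le3$. The supremum is therefore at most $C|Q|^{1/2}(\|\bS\|_\infty+\|\bh\|_3)$. This bounds the $\BMO$-seminorms of $\grad\bz$ and $p$. Both have mean zero, and so Proposition~\ref{prop:JN} applies.
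\end{proof}

\section{Truncation of Sobolev Mappings}\label{sec:trunc}

\subsection{Further Preliminaries}

Since $\Om$ is bounded and Lipschitz, there is a $c>0$ such that
\be\label{eqn:thick}
|Q\setminus\Om|\ge c|Q|\quad\text{for every cube $Q$ with center in $\Om^c$.}
\ee
We denote by $\psi^\star(\bx)$ the Hardy-Littlewood maximal function, that is, the supremum of $\langle|\psi|\rangle_Q$ over all open cubes $Q\subset\R^n$ that contain $\bx$. A mapping $\bF\in H^1_0$ is identified with its precise representative in $\Om$ and is set equal to zero on $\Om^c$. If $C_0=C_0(\Om)$ is sufficiently large, then $m_\bF:=C_0\,1_\Om\,|\grad\bF|^\star$ satisfies
\be\label{eqn:two-point}
|\bF(\bx)-\bF(\by)|\le\big(m_\bF(\bx)+m_\bF(\by)\big)|\bx-\by|,
\qquad \|m_\bF\|_2\le C\|\grad\bF\|_2,
\ee
for all $\bx\ne\by$ in $\R^n$. For two points of $\Om$ this is the usual consequence of the estimate $|\bF(\bx)-\langle\bF\rangle_Q|\le C|Q|^{1/n}|\grad\bF|^\star(\bx)$, $\bx\in Q$. For $\by\in\Om^c$ one takes $Q$ centered at $\by$ and also bounds $\langle\bF\rangle_Q$ by means of \eqref{eqn:thick} and the Poincar\'e inequality (see \cite{Ha99}).

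To restore incompressibility we shall use the following known result. The operator is $\sQ=\mathcal B\circ\dv$, where $\mathcal B$ is the Bogovski\u\i\ operator, extended from $C_c^\infty(\Om;\R^n)$ by density.

\begin{proposition}\label{prop:Bog}
\emph{(See \cite[Theorem~10.11]{FN09} and \cite[Sections~III.2--III.3]{Ga11}.)}
There is a linear operator $\sQ$, bounded on $L^q(\Om;\R^n)$ for each $q\in(1,\infty)$, with the following properties. If $\bF\in H^1_0$, then $\bF-\sQ\bF\in\sV$ and $\|\grad\sQ\bF\|_2\le C\|\dv\bF\|_2$. If $\bF\in L^q$ and its extension by zero is divergence free in $\R^n$, then $\sQ\bF=\mathbf 0$.
\end{proposition}

\subsection{A Linear Truncation Operator}

\begin{lemma}\label{lem:trunc}
For each measurable $G\subset\Om$ there are a set $A$, with $\Om\setminus G\subset A\subset\Om$ and $|A|\le C|\Om\setminus G|$, and a linear operator $E_G:H^1_0\to H^1_0$ such that
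\begin{enumerate}
\item $E_G\bF=\bF$ a.e.\ in $\Om\setminus A$;
\item $E_G\bF=\mathbf 0$ whenever $\bF=\mathbf 0$ a.e.\ in $G$; and
\item $\|\grad E_G\bF\|_q\le C\|\grad\bF\|_q$ for $q=2$ and $q=\infty$.
\end{enumerate}
The constant $C$ depends only on $\Om$.
\end{lemma}

\begin{proof}
Let $B:=\Om\setminus G$ and $O:=\{1_B^\star>\frac12\}$. The set $O$ is open and bounded, it contains almost every point of $B$, and $|O|\le C|B|$. Define $A:=(O\cap\Om)\cup B$.

Let $Q_j$ be the Whitney cubes of $O$, with sides $\ell_j$ (see \cite[Chapter~VI]{St70}). The closed concentric cubes $Q_j':=\frac98Q_j$ lie in $O$ and have bounded overlap. There is a partition of unity $\phi_j$ on $O$, with $\phi_j$ supported in $Q_j'$ and $|\grad\phi_j|\le C/\ell_j$. The open cube $Q_j'':=10\sqrt n\,Q_j$ is not contained in $O$, and hence $|Q_j''\setminus B|\ge\frac12|Q_j''|$. Define
\[
S_j:=Q_j''\setminus B\ \text{ if }Q_j'\subset\Om,\qquad
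S_j:=Q_j''\setminus\Om\ \text{ otherwise.}
\]
In view of \eqref{eqn:thick}, $|S_j|\ge c|Q_j''|$ in both cases. Let $\ba_j:=\langle\bF\rangle_{S_j}$ and
\[
E_G\bF:=\bF-\sum_j\phi_j(\bF-\ba_j).
\]
Each term in the sum belongs to $H^1_0(\Om)$, because $\ba_j=\mathbf 0$ unless $Q_j'\subset\Om$. The Poincar\'e inequality on $Q_j''$ gives
\[
|\langle\bF\rangle_{Q_j'}-\ba_j|\le C\ell_j\langle|\grad\bF|\rangle_{Q_j''}\le C\ell_j\inf_{Q_j'}|\grad\bF|^\star.
\]
Together with the Poincar\'e inequality on $Q_j'$ this yields
\[
\big\|\grad[\phi_j(\bF-\ba_j)]\big\|_{L^q(Q_j')}\le C\big\||\grad\bF|^\star\big\|_{L^q(Q_j')}.
\]
By the bounded overlap and the maximal theorem, the series converges in $H^1_0$ and (3) holds. Finally, $E_G\bF=\bF$ off $O$, while $E_G\bF=\sum_j\phi_j\ba_j$ on $O$. Since $S_j\subset G\cup\Om^c$, we obtain (1) and (2).
\end{proof}

\part*{Part II: Viscous Fluids}

\section{Inhomogeneous Incompressible Fluids}\label{sec:fluids}

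\subsection{Weak Solutions}

\begin{hypothesis}\label{hyp:data}
We are given $T\in(0,\infty)$ and
\begin{enumerate}
\item $\rho_0,\mu_0\in L^\infty(\Om)$ with $\rho_0\ge0$ and $\mu_0\ge\mu_*$ for a constant $\mu_*>0$;
\item an initial velocity $\bu_0\in\sV$; and
\item a body force $\bff\in L^\infty(0,T;W^{1,\infty}(\R^n;\R^n))$.
\end{enumerate}
\end{hypothesis}

\begin{definition}\label{def:weak}
A \emph{weak solution} is a triple $(\rho,\mu,\bv)$, with $\rho,\mu\in L^\infty((0,T)\times\Om)$, $\rho\ge0$, $\bv\in L^2(0,T;\sV)$, and $\sqrt\rho\,\bv\in L^\infty(0,T;L^2)$, that has the following properties.
\begin{enumerate}
\item The transport equations in \eqref{eqn:NS} hold in the sense of distributions on $[0,T)\times\R^n$, with initial values $\rho_0$ and $\mu_0$.
\item For every divergence-free $\bph\in C_c^\infty([0,T)\times\Om;\R^n)$,
\begin{multline*}
\int_0^T\!\!\int_\Om\big[\rho\bv\cdot\big(\bph_t+(\grad\bph)\bv\big)-2\mu\bD\bv:\bD\bph+\rho\bff\cdot\bph\big]\dd\bx\dd t\\
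=-\int_\Om\rho_0\bu_0\cdot\bph(0)\dd\bx.
\end{multline*}
\item For a.e.\ $t$ the \emph{energy defect}
\[
d(t):=\frac12\int_\Om\big[\rho_0|\bu_0|^2-\rho|\bv|^2(t)\big]\dd\bx
+\int_0^t\!\!\int_\Om\big[\rho\bff\cdot\bv-2\mu|\bD\bv|^2\big]\dd\bx\dd s
\]
is nonnegative.
\end{enumerate}
\end{definition}

Thus the energy inequality is required only from the initial time; $d$ need not be monotone.

\subsection{The Uniqueness Theorem}

\begin{theorem}\label{thm:main}
Let the data satisfy Hypothesis~\ref{hyp:data}. Suppose that $(\trho,\tmu,\bu)$ is a weak solution that satisfies \eqref{eqn:regular} for some $\alpha\in(0,\frac12)$. Then every weak solution $(\rho,\mu,\bv)$ with the same data satisfies
\[
\rho=\trho,\qquad\mu=\tmu,\qquad\bv=\bu\qquad\text{a.e.\ in }(0,T)\times\Om.
\]
\end{theorem}

The proof is given in Section~\ref{sec:unique}. We first record two consequences. The first is a special case of the theorem.

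\begin{corollary}\label{cor:two}
Let $\rho_0$ and $\mu_0$ be constant on each of two complementary measurable subsets of $\Om$. If the resulting two-fluid problem has a weak solution whose velocity is Lipschitz on $[0,T]\times\overline\Om$, then it has no other weak solution.
\end{corollary}

\begin{remark}
(1).~Corollary~\ref{cor:two} applies to classical solutions of the two-fluid problem without surface tension: the velocity is continuous across a smooth moving interface, its first derivatives are bounded on either side, and the energy balance holds. For the construction of such solutions see Denisova \& Solonnikov~\cite{DS21}.
(2).~Theorem~\ref{thm:main} also identifies the velocity on the set where the density vanishes.
\end{remark}

The second consequence involves no assumption on the solution and allows arbitrarily rough layers. It is proved in Section~\ref{sec:disk}. We write $\bx^\perp:=(-x_2,x_1)$.

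\begin{corollary}\label{cor:disk}
Let $\Om$ be the unit disk and $\bff=\mathbf 0$. Suppose that $\rho_0$ and $\mu_0$ are measurable functions of $|\bx|$ that are bounded above and away from zero, and that $\bu_0\in\sV$ has the form $q_0(|\bx|)\bx^\perp$. Then, for every $T$, there is exactly one weak solution. It satisfies $\rho=\rho_0$, $\mu=\mu_0$, and $\bv=q(t,|\bx|)\bx^\perp$.
\end{corollary}

\subsection{The Motion and the Relative Energy}

We shall use the theory of DiPerna \& Lions in the following form.

\begin{proposition}\label{prop:DL}
\emph{(\cite{DL89})} Let $\bv\in L^2(0,T;\sV)$. There is a measurable map $\bY:[0,T]\times\R^n\to\R^n$, equal to the identity on $\Om^c$, such that each $\bY(t)$ preserves Lebesgue measure on $\Om$ and, for a.e.\ $\bx$,
\be\label{eqn:ODE}
\bY(t,\bx)=\bx+\int_0^t\bv(s,\bY(s,\bx))\dd s\quad\text{for all }t\in[0,T].
\ee
Every bounded solution of $\rho_t+\dv(\rho\bv)=0$ with initial value $\rho_0$ belongs to $C([0,T];L^q)$, $q<\infty$, and satisfies $\rho(t)\circ\bY(t)=\rho_0$ a.e., for every $t$.
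\end{proposition}

Compositions and inverses always refer to the spatial variable. Given a weak solution, set $\bv(0):=\bu_0$. We call $t$ a \emph{good time} if $\bv(t)\in\sV$, $d(t)\ge0$, and, for all $\bph\in\sV$,
\be\label{eqn:mom}
\Big[\int_\Om\rho\bv\cdot\bph\dd\bx\Big]_0^t
=\int_0^t\!\!\int_\Om\big[\rho\bv\cdot(\grad\bph)\bv-2\mu\bD\bv:\bD\bph+\rho\bff\cdot\bph\big]\dd\bx\dd s.
\ee
Smooth, compactly supported, divergence-free fields are dense in the separable space $\sV$. Hence the set $\sT$ of good times, which contains $0$, has full measure. We note that, for $\bz\in H^1_0$,
\be\label{eqn:L4}
\|\sqrt\rho\,\bz\|_4^2\le C\|\sqrt\rho\,\bz\|_2^{1/2}\|\grad\bz\|_2^{3/2}.
\ee

\begin{lemma}\label{lem:RE}
Let $a<b$ be good times and let $\bV\in L^\infty(a,b;\sV)$ satisfy $\bV_t\in L^2(a,b;L^{6/5})$. Then $\bW:=\bv-\bV$ satisfies
\be\label{eqn:RE}
\Big[\tfrac12\|\sqrt\rho\,\bW\|_2^2+d\Big]_a^b
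=-\int_a^b\!\!\int_\Om\big[2\mu\bD\bv:\bD\bW+\rho\big(\bV_t+(\grad\bV)\bv-\bff\big)\cdot\bW\big]\dd\bx\dd t.
\ee
\end{lemma}

\begin{proof}
Suppose first that $\bV\in C^1([a,b];\sV)$ and write $\bV':=\bV_t+(\grad\bV)\bv$. Equation \eqref{eqn:mom} with the product rule, and the equation for $\rho$ with the test function $\frac12|\bV|^2$, give
\begin{align*}
\Big[\int_\Om\rho\bv\cdot\bV\dd\bx\Big]_a^b&=\int_a^b\!\!\int_\Om\big[\rho\bv\cdot\bV'-2\mu\bD\bv:\bD\bV+\rho\bff\cdot\bV\big]\dd\bx\dd t,\\
\Big[\frac12\int_\Om\rho|\bV|^2\dd\bx\Big]_a^b&=\int_a^b\!\!\int_\Om\rho\bV\cdot\bV'\dd\bx\dd t.
\end{align*}
These identities and the definition of $d$ yield \eqref{eqn:RE}. In general, we extend $\bV$ by reflection and mollify it in time. The approximations converge in $L^4(a,b;\sV)$, in $H^1(a,b;L^{6/5})$, and, by interpolation, in $C([a,b];L^2)$. Since $\bv\in L^2(0,T;L^6)$ and, by \eqref{eqn:L4}, $\rho|\bv|^2\in L^{4/3}(0,T;L^2)$, each term in the two identities converges.
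\end{proof}

\section{Change of Reference Configuration}\label{sec:CRC}

\subsection{The Regular Solution}

Until the end of Section~\ref{sec:proof} the two solutions are as in Theorem~\ref{thm:main}. The symbols $\bY$ and $d$ refer to $(\rho,\mu,\bv)$, and $\sT$ is the set of times that are good for both solutions. Let $M$ be a bound for $\|\grad\bu_0\|_2$ and the four norms in \eqref{eqn:regular}. \emph{Constants may depend on $\Om$, $T$, $\alpha$, $M$, and the bounds in Hypothesis~\ref{hyp:data}, but not on the parameter $\lambda\ge1$.}

Since $\bu\in C((0,T];L^3)$, the bounds $\|\grad\bu(t)\|_2\le M$ and $\|\bu(t)\|_\infty\le Mt^{-\alpha}$ hold for every $t>0$. Define
\[
g(t):=1+\|\bD\bu(t)\|_\infty+\|\bu_t(t)\|_3,\qquad\dot\bu:=\bu_t+(\grad\bu)\bu.
\]
Then $t^\alpha g\in L^2(0,T)$, and so $g\in L^1(0,T)$. By Lemma~\ref{lem:rigidity}, $\|\bu\|_6\|\grad\bu\|_6\le Cg$, and hence $\|\dot\bu\|_3\le Cg$.

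We test the equation for $\trho$ with $\bu\cdot\bph$, where $\bph\in C_c^\infty((0,T)\times\Om)$ is divergence free, and subtract the result from the momentum equation. De~Rham's theorem then provides, for a.e.\ $t$, a pressure $p\in L^2(\Om)$ with mean zero such that
\be\label{eqn:strong}
\int_\Om\big[(2\tmu\bD\bu-p\bI):\grad\bph+\trho(\dot\bu-\bff)\cdot\bph\big]\dd\bx=0
\quad\text{for all }\bph\in H^1_0.
\ee
By Lemma~\ref{lem:rigidity},
\be\label{eqn:exp}
\|\grad\bu\|_{\exp}+\|p\|_{\exp}+\|\dot\bu\|_3\le Cg.
\ee

For a.e.\ $t$ the field $\bu$ is continuous on $\R^n$ and satisfies
\[
\big|(\bu(\bx)-\bu(\by))\cdot(\bx-\by)\big|\le\|\bD\bu\|_\infty|\bx-\by|^2.
\]
Its trajectories are therefore unique, both forward and backward in time. They define a motion $\bX$, which agrees a.e.\ with the one given by Proposition~\ref{prop:DL}. We work on an interval $[0,T_0]$ for which
\be\label{eqn:T0}
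\int_0^{T_0}g\dd t\le\ln2.
\ee
On this interval $\bX(t)$ and its inverse are $2$-Lipschitz on $\R^n$, both equal the identity on $\Om^c$, and $|\det\grad\bX|=1$. Finally, define
\be\label{eqn:defs}
\begin{gathered}
\bxi:=\bY-\bX,\qquad
\gamma(t):=\|(\bD\bv)\circ\bY-(\bD\bu)\circ\bX\|_2,\\
K(t):=\|\sqrt{\rho_0}\,(\bv\circ\bY-\bu\circ\bX)\|_2,\qquad
N(t):=\big(K(t)^2+d(t)\big)^{1/2}.
\end{gathered}
\ee
Thus $\gamma$ and $K$ compare the strain rate and the velocity of the same particle in the two motions.

\subsection{Estimates at a Fixed Time}

\begin{definition}\label{def:trunc}
A \emph{truncation of $\bxi(t)$ of size $L$} is a $\frac14$-Lipschitz map $\bet:\R^n\to\R^n$ that vanishes on $\Om^c$, together with a set $A\subset\Om$, such that
\[
\bet=\bxi(t)\ \text{ a.e.\ in }\Om\setminus A,\qquad\|\grad\bet\|_2+|A|^{1/2}\le L.
\]
\end{definition}

Given a truncation, we set
\be\label{eqn:ZU}
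\bZ:=\bX+\bet,\qquad\bPs:=\bZ\circ\bX^{-1},\qquad\bU:=\bu\circ\bPs^{-1}.
\ee
The map $\bPs$ differs from the identity by a $\frac12$-Lipschitz map that vanishes on $\Om^c$. Hence $\bPs$ and $\bZ$ are bi-Lipschitz homeomorphisms of $\R^n$, with absolute constants, that map $\Om$ onto itself. In particular, $\bU\in H^1_0$. Moreover,
\be\label{eqn:Psi}
|(\grad\bPs)\circ\bX-\bI|+\big||\det\grad\bZ|-1\big|\le C|\grad\bet|.
\ee

\begin{lemma}\label{lem:static}
For a.e.\ $t\in(0,T_0)$ and every truncation of $\bxi(t)$ of size $L\ge e^{-\lambda}$,
\begin{gather}
\|\grad\bU\|_2\le C,\qquad\|\grad\bU\|_3\le Cg^{1/2},\label{eqn:S1}\\
\|\dv\bU\|_2+\big|\,\|\bD(\bv-\bU)\|_2-\gamma\,\big|\le C\lambda gL,\label{eqn:S2}
\end{gather}
and, for all $\bW\in\sV$,
\be\label{eqn:S3}
\Big|\int_\Om\big[2\mu\bD\bU:\bD\bW+\rho(\dot\bu\circ\bPs^{-1}-\bff)\cdot\bW\big]\dd\bx\Big|
\le C\lambda gL\|\grad\bW\|_2.
\ee
\end{lemma}

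\begin{proof}
Let $\theta:=|\grad\bet|+1_A$. Then $\|\theta\|_\infty\le C$ and $\|\theta\|_2\le L$, and so Lemma~\ref{lem:product} gives
\be\label{eqn:theta}
\|\psi\theta\|_2\le C\lambda L\|\psi\|_{\exp}.
\ee
By the chain rule and \eqref{eqn:Psi},
\be\label{eqn:gradU}
|(\grad\bU)\circ\bZ-(\grad\bu)\circ\bX|\le C\theta\,|\grad\bu|\circ\bX.
\ee
Thus $\|\grad\bU\|_2\le C$ and, by \eqref{eqn:exp}, $\|\grad\bU\|_{\exp}\le Cg$. Interpolation between $L^2$ and $L^6$ completes the proof of \eqref{eqn:S1}. The bound on $\dv\bU$ follows from \eqref{eqn:theta} and \eqref{eqn:gradU}, since $\dv\bu=0$.

Next, $\bY$ preserves measure, and therefore
\[
\big|\,\|\bD(\bv-\bU)\|_2-\gamma\,\big|\le\|(\bD\bU)\circ\bY-(\bD\bu)\circ\bX\|_2.
\]
Off $A$ we have $\bY=\bZ$ and can use \eqref{eqn:gradU}, while on $A$ we have $\theta\ge1$. In either case
\[
|(\bD\bU)\circ\bY-(\bD\bu)\circ\bX|\le C\theta\big(|\grad\bU|\circ\bY+|\grad\bu|\circ\bX\big).
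\]
Another application of \eqref{eqn:theta} yields \eqref{eqn:S2}.

We turn to \eqref{eqn:S3}. Since $\dv\bW=0$, we may replace $2\mu\bD\bU:\bD\bW$ by $[2\mu\bD\bU-(p\circ\bPs^{-1})\bI]:\grad\bW$. We change variables by $\bZ$ in the resulting integral. We then subtract \eqref{eqn:strong}, with $\bph:=\bW\circ\bPs$, in which we have changed variables by $\bX$. Note that
\[
\bph\circ\bX=\bW\circ\bZ,\qquad
|(\grad\bph)\circ\bX-(\grad\bW)\circ\bZ|\le C\theta\,|\grad\bW|\circ\bZ.
\]
Off $A$, Proposition~\ref{prop:DL} gives $\mu\circ\bZ=\mu_0=\tmu\circ\bX$ and $\rho\circ\bZ=\rho_0=\trho\circ\bX$. Consequently, a.e.\ in $\Om$,
\[
|\mu\circ\bZ-\tmu\circ\bX|+|\rho\circ\bZ-\trho\circ\bX|\le C\theta.
\]
With the aid of \eqref{eqn:Psi} and \eqref{eqn:gradU}, the left-hand side of \eqref{eqn:S3} is thus at most
\begin{multline*}
C\int_\Om\theta\,\big[(|\grad\bu|+|p|)\circ\bX\big]\,\big[|\grad\bW|\circ\bZ\big]\dd\bx\\
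+C\int_\Om\big[\theta\,(1+|\dot\bu|\circ\bX)+|\bet|\big]\,\big[|\bW|\circ\bZ\big]\dd\bx.
\end{multline*}
By \eqref{eqn:exp} and \eqref{eqn:theta} the first integral is at most $C\lambda gL\|\grad\bW\|_2$. By H\"older's inequality with exponents $2$, $3$, and $6$, the second is at most $CgL\|\grad\bW\|_2$.
\end{proof}

\subsection{The Construction of Truncations}

We next show that truncations exist, that their size is controlled by $\gamma$, and that they can be chosen to be differentiable in time.

\begin{proposition}\label{prop:kin}
For each $\lambda\ge1$ there is a $\bw\in L^2(0,T_0;H^1_0)$ such that the following hold with
\[
\Lambda(t):=e^{-\lambda}+\int_0^t\|\grad\bw(s)\|_2\dd s.
\]
\begin{enumerate}
\item For a.e.\ $t\in(0,T_0)$,
\be\label{eqn:w}
\|\grad\bw\|_2\le C\big(1+\|\grad\bv\|_2\big),\qquad
\|\grad\bw\|_2\le C\big(\gamma+\lambda g\Lambda\big).
\ee
\item For each $b\in(0,T_0]$ there is a $\bze\in H^1(0,b;H^1_0)$ such that $\|\grad\bze_t\|_2\le C\|\grad\bw\|_2$ for a.e.\ $t$ and, for every $t\in[0,b]$, $\bze(t)$ is a truncation of $\bxi(t)$ of size $C\Lambda(b)$.
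\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\varepsilon=\varepsilon(\Om)\in(0,\frac1{120}]$ so small that every operator $E_G$ in Lemma~\ref{lem:trunc} takes $30\varepsilon$-Lipschitz maps that vanish on $\Om^c$ to $\frac14$-Lipschitz maps. Divide $[0,T_0]$ into intervals $[t_i,t_{i+1}]$ of equal length $\tau$ and define (see \eqref{eqn:two-point})
\[
k_i(\bx):=\int_{t_i}^{t_{i+1}}\big[m_{\bv(s)}(\bY(s,\bx))+m_{\bu(s)}(\bX(s,\bx))\big]\dd s.
\]
Let $G_0$ be the set of $\bx\in\Om$ that satisfy \eqref{eqn:ODE} and $k_i(\bx)\le\varepsilon$ for all $i$. Both motions preserve measure, and so
\[
|\Om\setminus G_0|\le\varepsilon^{-2}\sum_i\|k_i\|_2^2
\le C\tau\int_0^{T_0}\big(\|\grad\bv\|_2^2+\|\grad\bu\|_2^2\big)\dd s.
\]
We choose $\tau$ so small that $|\Om\setminus G_0|\le e^{-2\lambda}$. No constant below depends on $\tau$.

We shall define $\bw$ on $(0,t_i)$, and sets $G_i\subset G_{i-1}$, by induction, in such a way that
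\be\label{eqn:ind}
\bxi(t,\bx)=\int_0^t\bw(s,\bx)\dd s,\qquad
\int_0^{t_i}m_{\bw(s)}(\bx)\dd s\le\varepsilon
\ee
for all $\bx\in G_i$ and $t\le t_i$. In addition, $G_i$ will contain almost every point of $G_0$ that satisfies \eqref{eqn:ind}$_2$. Chebyshev's inequality and \eqref{eqn:two-point} then give
\be\label{eqn:bad}
|\Om\setminus G_i|^{1/2}\le C\Lambda(t_i),
\ee
with $C$ independent of $i$. For $i=0$ there is nothing to prove.

Suppose that the construction has reached $t_i$. By \eqref{eqn:two-point} and \eqref{eqn:ind}, $\bxi(t)$ is $2\varepsilon$-Lipschitz on $G_i\cup\Om^c$ for $t\le t_i$. Fix two points $\bx,\by$ of this set and let $\bz(t):=\bY(t,\bx)-\bY(t,\by)$. Then $|\bz(t_i)|\le3|\bx-\by|$ and
\[
|\bz_t|\le\big[m_\bv(\bY(t,\bx))+m_\bv(\bY(t,\by))\big]|\bz|.
\]
Since $k_i\le\varepsilon$ at both points, Gronwall's inequality yields, for $t\in[t_i,t_{i+1}]$,
\[
|\bz(t)-\bz(t_i)|\le(e^{2\varepsilon}-1)|\bz(t_i)|\le9\varepsilon|\bx-\by|.
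\]
The same argument for $\bX$ gives the bound $6\varepsilon|\bx-\by|$. Thus $\bxi(t)$ is $17\varepsilon$-Lipschitz on $G_i\cup\Om^c$ for all $t\le t_{i+1}$.

Let $\bet(t)$ be the extension of this restriction to $\R^n$ given, for each component, by McShane's formula. It is $30\varepsilon$-Lipschitz. It is also measurable in $t$, since the infimum in that formula can be taken over a countable set. Define
\be\label{eqn:def-w}
\bw:=\bv\circ(\bX+\bet)-\bu\circ\bX\quad\text{for }t\in(t_i,t_{i+1}).
\ee
Then $\bw(t)\in H^1_0$ and \eqref{eqn:w}$_1$ holds. On $G_i$ we have $\bX+\bet=\bY$, and hence $\bw=\bxi_t$ a.e.\ in $(t_i,t_{i+1})\times G_i$. Therefore \eqref{eqn:ind}$_1$ is valid for all $t\le t_{i+1}$ and a.e.\ $\bx\in G_i$. We let $G_{i+1}$ consist of those points of $G_i$ at which \eqref{eqn:ind} holds with $i+1$ in place of $i$. This completes the induction.

Now let $\bF(t):=\int_0^t\bw\dd s\in H^1_0$. For $t\in(t_i,t_{i+1})$ the maps $\bet(t)$ and $\bF(t)$, and consequently their gradients, agree a.e.\ in $G_i$. In view of \eqref{eqn:bad}, $\bet(t)$ is a truncation of $\bxi(t)$ of size $C\Lambda(t)$. In the notation \eqref{eqn:ZU}, definition \eqref{eqn:def-w} reads $\bw=(\bv-\bU)\circ\bZ$. Korn's inequality and \eqref{eqn:S2} now give \eqref{eqn:w}$_2$.

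Finally, given $b\in(t_i,t_{i+1}]$, define $\bze(t):=E_{G_i}\bF(t)$ for $t\in[0,b]$. Since $E_{G_i}$ is linear and bounded on $H^1_0$, we have $\bze_t=E_{G_i}\bw$ and $\|\grad\bze(t)\|_2\le C\Lambda(b)$. For each $t\le b$, $\bF(t)$ agrees a.e.\ in $G_i$ with $\bxi(t)$, and hence with a $30\varepsilon$-Lipschitz map that vanishes on $\Om^c$. By (2) of Lemma~\ref{lem:trunc} and the choice of $\varepsilon$, $\bze(t)$ is $\frac14$-Lipschitz. By (1) of that lemma and \eqref{eqn:bad}, $\bze(t)=\bxi(t)$ a.e.\ off a set of measure at most $C\Lambda(b)^2$.
\end{proof}

\section{Uniqueness of Flows with Bounded Strain Rate}\label{sec:unique}

\subsection{The Energy Estimate on One Time Interval}

We fix $\lambda\ge1$ and take $\bw$ and $\Lambda$ from Proposition~\ref{prop:kin}. Recall that $N$ is given by \eqref{eqn:defs}.

\begin{proposition}\label{prop:step}
Let $a,b\in\sT$ with $0<a<b\le T_0$. Then
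\be\label{eqn:step}
N(b)^2+\int_a^b\|\grad\bw\|_2^2\dd t
\le CN(a)^2+C\Big(a^{-2\alpha}+\lambda^2\int_a^bg^2\dd t\Big)\Lambda(b)^2.
\ee
\end{proposition}

\begin{proof}
Let $\bze$ be given by (2) of Proposition~\ref{prop:kin}. For $t\in[a,b]$ define $\bZ$, $\bPs$, and $\bU$ by \eqref{eqn:ZU} with $\bet=\bze(t)$, and set
\[
\bV:=\bU-\sQ\bU,\qquad\bW:=\bv-\bV,\qquad
H:=\|\sqrt\rho\,\bW\|_2,\qquad r(t):=\lambda g(t)\Lambda(b).
\]
Proposition~\ref{prop:Bog} and Lemma~\ref{lem:static} show that $\bV\in L^\infty(a,b;\sV)$ and
\be\label{eqn:V}
\|\grad\bV\|_2\le C,\qquad\|\grad\sQ\bU\|_2\le Cr.
\ee
It follows from \eqref{eqn:S2} that $\gamma\le\|\grad\bW\|_2+Cr$. Thus, by \eqref{eqn:w}$_2$,
\be\label{eqn:wW}
\|\grad\bw\|_2\le C\big(\|\grad\bW\|_2+r\big).
\ee

We next compute the time derivative of $\bV$. Since $\bU=(\bu\circ\bX)\circ\bZ^{-1}$ and $\bZ_t=\bu\circ\bX+\bze_t$, Lemma~\ref{lem:chain} gives
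\be\label{eqn:Ut}
\bU_t=\dot\bu\circ\bPs^{-1}-(\grad\bU)\bU+\bR_2,\qquad
\bR_2:=-(\grad\bU)(\bze_t\circ\bZ^{-1}).
\ee
Consider the Piola transform $\sP\bz:=[(\det\grad\bPs)^{-1}(\grad\bPs)\bz]\circ\bPs^{-1}$. It satisfies $\int\sP\bz\cdot\grad\phi\dd\bx=\int\bz\cdot\grad(\phi\circ\bPs)\dd\bx$, and so it preserves the class of fields that are divergence free in $\R^n$. Hence, with the aid of \eqref{eqn:Psi},
\be\label{eqn:Piola}
\sQ\sP\bu=\sQ\sP(\bu_t)=\mathbf 0,\qquad
|\sP\bz-\bz\circ\bPs^{-1}|\circ\bZ\le C|\grad\bze|\,|\bz\circ\bX|.
\ee
We rewrite \eqref{eqn:Ut} as $\bU_t=\sP(\bu_t)+\bR_1+\bR_2$, where
\[
\bR_1:=\big[\bu_t\circ\bPs^{-1}-\sP(\bu_t)\big]+\big[(\grad\bu)\circ\bPs^{-1}-\grad\bU\big]\bU.
\]
By \eqref{eqn:S1}, \eqref{eqn:gradU}, \eqref{eqn:Piola}, and H\"older's inequality,
\be\label{eqn:R}
\begin{aligned}
\|\bR_1\|_{6/5}&\le C\Lambda(b)\big(\|\bu_t\|_3+\|\bu\|_6\|\grad\bu\|_6\big)\le Cr,\\
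\|\bR_2\|_2&\le C\|\grad\bU\|_3\|\bze_t\|_6\le Cg^{1/2}\|\grad\bw\|_2.
\end{aligned}
\ee
Also, $\|\bR_2\|_{3/2}\le C\|\grad\bw\|_2$. Therefore $\bU_t$ and $\bV_t=\bU_t-\sQ(\bR_1+\bR_2)$ belong to $L^2(a,b;L^{6/5})$, and Lemma~\ref{lem:RE} applies to $\bV$.

In \eqref{eqn:RE} we substitute $\bD\bv=\bD\bW+\bD\bU-\bD\sQ\bU$ and
\begin{multline*}
\bV_t+(\grad\bV)\bv=\dot\bu\circ\bPs^{-1}+(\grad\bV)\bW+\big[\bR_2-\sQ\bR_2\big]\\
-\big[\sQ\bR_1+(\grad\bV)\sQ\bU+(\grad\sQ\bU)\bU\big].
\end{multline*}
The terms that contain $\bD\bU$, $\dot\bu$, and $\bff$ are estimated together by \eqref{eqn:S3}. The term that contains $(\grad\bV)\bW$ is estimated by \eqref{eqn:L4}. By \eqref{eqn:V} and \eqref{eqn:R}, the first bracket is at most $Cg^{1/2}\|\grad\bw\|_2$ in $L^2$ and the second is at most $Cr$ in $L^{6/5}$. We conclude that, for $t\in\sT\cap[a,b]$,
\begin{multline*}
\big[\tfrac12H^2+d\big]_a^t+\mu_*\int_a^t\|\grad\bW\|_2^2\dd s\\
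\le C\int_a^t\Big(r\|\grad\bW\|_2+H^{1/2}\|\grad\bW\|_2^{3/2}+g^{1/2}H\|\grad\bw\|_2\Big)\dd s.
\end{multline*}
By \eqref{eqn:wW} and Young's inequality the right-hand side is at most
\[
\frac{\mu_*}2\int_a^t\|\grad\bW\|_2^2\dd s+C\int_a^t(r^2+gH^2)\dd s.
\]
Since $d\ge0$, Gronwall's inequality, \eqref{eqn:T0}, and \eqref{eqn:wW} yield
\be\label{eqn:H}
H(b)^2+d(b)+\int_a^b\|\grad\bw\|_2^2\dd t\le C\Big(H(a)^2+d(a)+\int_a^br^2\dd t\Big).
\ee

It remains to compare $H$ with $K$ at $t=a$ and $t=b$. (The field $\bU$ given by \eqref{eqn:ZU} is continuous in time with values in $L^3$, and so it is the representative that occurs in \eqref{eqn:RE}.) We have $H=\|\sqrt{\rho_0}\,\bW\circ\bY\|_2$. Moreover, $\bU\circ\bY=\bu\circ\bX$ off the exceptional set of the truncation, and $\sQ\bU=\sQ(\bU-\sP\bu)$. Thus, by \eqref{eqn:Piola},
\[
|H-K|\le C\|\bU\circ\bY-\bu\circ\bX\|_2+C\|\sQ\bU\|_2
\le C\|\bu(t)\|_\infty\Lambda(b)\le Ca^{-\alpha}\Lambda(b).
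\]
This inequality and \eqref{eqn:H} give \eqref{eqn:step}.
\end{proof}

\subsection{The Initial Layer}

Near $t=0$ a crude estimate will suffice.

\begin{lemma}\label{lem:initial}
If $t\in\sT$ and $0<t\le\min\{1,T_0\}$, then
\[
N(t)\le Ct^{1/5},\qquad\Lambda(t)\le e^{-\lambda}+Ct^{1/2}.
\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eqn:w}$_1$ and the energy inequality. For the first, apply Lemma~\ref{lem:RE} on $[0,t]$ with $\bV\equiv\bu_0$ and write $\bv=\bW+\bu_0$. By \eqref{eqn:L4}, the right-hand side of \eqref{eqn:RE} is at most
\[
\int_0^t\Big(-\mu_*\|\grad\bW\|_2^2+C\|\grad\bW\|_2+C\|\sqrt\rho\,\bW\|_2^{1/2}\|\grad\bW\|_2^{3/2}\Big)\dd s.
\]
Since $\|\sqrt\rho\,\bW\|_2\le C$, the integrand is bounded above. Thus $\|\sqrt\rho\,(\bv-\bu_0)\|_2^2+d\le Ct$. The same estimate holds for $(\trho,\tmu,\bu)$. Therefore
\[
N(t)\le Ct^{1/2}+C\|\bu_0\circ\bY-\bu_0\circ\bX\|_2.
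\]
By \eqref{eqn:ODE}, $\|\bxi(t)\|_2\le Ct^{1/2}$. The mollification of $\bu_0$ at scale $h\le1$ is within $Ch$ of $\bu_0$ in $L^2$ and has Lipschitz constant at most $Ch^{-3/2}$. Since both motions preserve measure, the last norm is at most $C(h+h^{-3/2}t^{1/2})$. We take $h=t^{1/5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We shall show that a suitable distance between the solutions starts exponentially small in $\lambda$ and grows by at most a fixed factor on each interval of a partition. When $T_0$ is small, the number of intervals is a small multiple of $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta:=2\alpha\in(0,1)$ and define
\[
\omega(t):=\lambda^{1/2}t^{-\alpha},\qquad\sD(t):=N(t)+\omega(t)\Lambda(t).
\]
Suppose that $a<b$ are in $\sT\cap(0,T_0]$ and that, for a constant $c_0\in(0,1)$ to be chosen,
\be\label{eqn:short}
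\lambda(b-a)\le c_0a^\beta,\qquad\lambda\int_a^bs^\beta g^2\dd s\le1.
\ee
The second condition implies that the coefficient of $\Lambda(b)^2$ in \eqref{eqn:step} is at most $C\omega(a)^2$. Thus
\be\label{eqn:one}
N(b)+\Big(\int_a^b\|\grad\bw\|_2^2\dd t\Big)^{1/2}\le C_1\big[N(a)+\omega(a)\Lambda(b)\big].
\ee
The first condition says that $\omega(a)(b-a)^{1/2}\le c_0^{1/2}$. Hence, by the definition of $\Lambda$,
\[
\omega(a)\Lambda(b)\le\omega(a)\Lambda(a)+c_0^{1/2}C_1\big[N(a)+\omega(a)\Lambda(b)\big].
\]
Fix $c_0$ so that $c_0^{1/2}C_1\le\frac12$. Then $\omega(a)\Lambda(b)\le2\sD(a)$. Since $\omega$ is decreasing, \eqref{eqn:one} yields
\be\label{eqn:double}
\sD(b)\le C_2\,\sD(a),
\ee
where $C_2>1$ does not depend on $\lambda$, $a$, or $b$.

Now fix $t\in\sT\cap(0,T_0]$, let $\lambda$ be large, and choose $a_0\in\sT\cap[e^{-\lambda},2e^{-\lambda}]$. By Lemma~\ref{lem:initial},
\be\label{eqn:start}
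\sD(a_0)\le C\lambda^{1/2}e^{-\kappa\lambda},\qquad\kappa:=\min\{\tfrac15,\tfrac12-\alpha\}>0.
\ee

We next partition $[a_0,t]$. Define
\[
a_{j+1}:=a_j+\frac{c_0}{2\lambda}a_j^\beta,\qquad
s_j:=\Big(\frac{2\lambda}{c_0}\Big)^{1/(1-\beta)}a_j,
\]
so that $s_{j+1}=s_j+s_j^\beta$ and $s_0\ge e^{-\lambda}$. Then $s_j\ge\exp(-\lambda\beta^j)$, and so $s_j\ge e^{-1}$ after at most $C\ln\lambda$ steps. From then on $s_{j+1}\le(1+e)s_j$, and the mean value theorem gives
\[
s_{j+1}^{1-\beta}-s_j^{1-\beta}\ge(1-\beta)(s_j/s_{j+1})^\beta\ge(1-\beta)/(1+e).
\]
Consequently, at most $C(\ln\lambda+\lambda T_0^{1-\beta})$ of the points $a_j$ lie in $[a_0,t]$. We adjoin $t$ and at most $2\lambda\int_0^{T_0}s^\beta g^2\dd s$ further points, so that $\lambda\int s^\beta g^2\dd s\le\frac12$ on each subinterval. Both inequalities in \eqref{eqn:short} are then strict on each subinterval. We may therefore move the interior points slightly so that they belong to $\sT$.

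If we apply \eqref{eqn:double} on each subinterval and use \eqref{eqn:start}, we find that
\be\label{eqn:final}
\sD(t)\le C\lambda^{C}\exp\Big\{\lambda\Big[C_3\Big(T_0^{1-\beta}+\int_0^{T_0}s^\beta g^2\dd s\Big)-\kappa\Big]\Big\}.
\ee
Here $C_3$ depends on neither $\lambda$ nor $T_0$. We choose $T_0\in(0,T]$ so small that every interval $I\subset[0,T]$ of length at most $T_0$ satisfies
\be\label{eqn:choice}
\int_Ig\dd s\le\ln2,\qquad C_3\Big(T_0^{1-\beta}+\int_Is^\beta g^2\dd s\Big)\le\frac\kappa2.
\ee
The right-hand side of \eqref{eqn:final} then tends to zero as $\lambda\to\infty$.

Since $N$ does not depend on $\lambda$, we obtain $d(t)=0$. Moreover, $\bxi$ is essentially bounded, and so (2) of Proposition~\ref{prop:kin} gives $\|\bxi(s)\|_2\le C\Lambda(t)\le C\sD(t)$ for $s\le t$. Thus $\bY=\bX$ a.e.\ in $(0,T_0)\times\Om$. Proposition~\ref{prop:DL} now shows that $\rho=\trho$ and $\mu=\tmu$ there, and differentiation of \eqref{eqn:ODE} shows that $\bv=\bu$.

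Finally, choose $t_1\in\sT\cap(T_0/2,T_0)$ at which $\bv(t_1)=\bu(t_1)$. The energy defects of the two solutions agree at $t_1$ and hence both vanish. After a translation in time, the two solutions are therefore weak solutions on $[t_1,T]$ with the same data. The bounds in Hypothesis~\ref{hyp:data} and the constant $M$ remain valid, because $(t-t_1)^\alpha\le t^\alpha$. In view of \eqref{eqn:choice} the above argument applies on an interval of length $\min\{T_0,T-t_1\}$. Finitely many repetitions complete the proof.
\end{proof}

\subsection{Circular Flows}\label{sec:disk}

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
By Theorem~\ref{thm:main} it suffices to find one weak solution of the stated form that satisfies \eqref{eqn:regular}. Let $\sV_\circ$ be the closed subspace of $\sV$ that consists of the fields $q(r)\bx^\perp$, $r=|\bx|$. The spectral theorem provides a solution $\bu=q(t,r)\bx^\perp$, with $\bu(0)=\bu_0$, of the linear problem
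\be\label{eqn:linear}
\int_\Om\big[\rho_0\bu_t\cdot\bph+2\mu_0\bD\bu:\bD\bph\big]\dd\bx=0\quad\text{for all }\bph\in\sV_\circ.
\ee
It satisfies the energy equality and
\[
\bu\in C([0,T];\sV_\circ),\qquad\bu_t\in L^2(0,T;L^2),\qquad t^{1/2}\bu_t\in L^2(0,T;\sV).
\]
Clearly $\dv(\rho_0\bu)=\dv(\mu_0\bu)=0$. Each term in the weak momentum equation is unchanged when $\bph\in\sV$ is replaced by the average of $\bR^{\mathrm T}\bph(\bR\bx)$ over all rotations $\bR$. This average is divergence free and vanishes on $\partial\Om$; hence it has no radial component and lies in $\sV_\circ$. Since $\bu\cdot(\grad\bph)\bu=0$ for $\bph\in\sV_\circ$, the triple $(\rho_0,\mu_0,\bu)$ is a weak solution.

Next, $2|\bD\bu|^2=r^2q_r^2$. If we take $\bph=\chi(r)\bx^\perp$ in \eqref{eqn:linear}, with $\chi$ Lipschitz and $\chi(1)=0$, we find that $\mu_0r^3q_r=\int_0^r\rho_0s^3q_t\dd s$. The Cauchy-Schwarz inequality then gives
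\[
\|\bD\bu\|_\infty\le C\|\bu_t\|_2,\qquad
|\bu|\le r\int_r^1|q_r|\dd s\le C\|\bD\bu\|_2.
\]
Finally, $\|\bu_t\|_3^2\le C\|\bu_t\|_2\|\grad\bu_t\|_2$. Thus \eqref{eqn:regular} holds with $\alpha=\frac14$.
\end{proof}

\appendix

\section{A Chain Rule for Bi-Lipschitz Motions}

The following result was used to obtain \eqref{eqn:Ut}. Let $I$ be a compact interval and let $\mathcal X$ be the space of those $\bF\in L^2(I;H^1_0)$ that satisfy $\bF_t\in L^1(I\times\Om)$.

\begin{lemma}\label{lem:chain}
Let $\bZ(t)$, $t\in I$, be uniformly bi-Lipschitz homeomorphisms of $\R^n$ that equal the identity on $\Om^c$. Suppose that $\bZ\in H^1(I;L^2(\Om))$. If $\bF\in\mathcal X$, then $\bF\circ\bZ$ and $\bF\circ\bZ^{-1}$ belong to $\mathcal X$, and
\begin{align*}
(\bF\circ\bZ)_t&=\bF_t\circ\bZ+[(\grad\bF)\circ\bZ]\,\bZ_t,\\
(\bF\circ\bZ^{-1})_t&=\bF_t\circ\bZ^{-1}-[\grad(\bF\circ\bZ^{-1})]\,(\bZ_t\circ\bZ^{-1}).
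\end{align*}
\end{lemma}

\begin{proof}
The first formula holds when $\bF$ is smooth, since $\bZ(\cdot,\bx)$ is absolutely continuous for a.e.\ $\bx$. Composition with $\bZ(t)$ is uniformly bounded on $L^1$ and on $L^2$. The general case thus follows by reflection in time and mollification.

Next, if $\bx=\bZ(s)^{-1}(\by)$, then
\[
|\bZ(t)^{-1}(\by)-\bZ(s)^{-1}(\by)|\le C|\bZ(t,\bx)-\bZ(s,\bx)|.
\]
Hence $\|\bZ(t)^{-1}-\bZ(s)^{-1}\|_2\le C\int_s^t\|\bZ_t\|_2\dd\tau$ for $s<t$, and so $\bZ^{-1}$ satisfies the same hypotheses as $\bZ$. It follows that $\bF\circ\bZ^{-1}\in\mathcal X$. The first formula, applied to $(\bF\circ\bZ^{-1})\circ\bZ=\bF$, now gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab07} Abels, H.: On generalized solutions of two-phase flows for viscous incompressible fluids. Interfaces Free Bound. \textbf{9}, 31--65 (2007)

\bibitem{AF84} Acerbi, E., Fusco, N.: Semicontinuity problems in the calculus of variations. Arch. Ration. Mech. Anal. \textbf{86}, 125--145 (1984)

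\bibitem{ABC22} Albritton, D., Bru\'e, E., Colombo, M.: Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. Ann. of Math. (2) \textbf{196}, 415--455 (2022)

\bibitem{CDSV} Crin-Barat, T., De Nitti, N., \v Skondri\'c, S., Violini, A.: Regularity aspects of Leray-Hopf solutions to the 2D inhomogeneous Navier-Stokes system and applications to weak-strong uniqueness. arXiv:2412.13828 (2024)

\bibitem{CD08} Crippa, G., De Lellis, C.: Estimates and regularity results for the DiPerna-Lions flow. J. Reine Angew. Math. \textbf{616}, 15--46 (2008)

\bibitem{DM12} Danchin, R., Mucha, P. B.: A Lagrangian approach for the incompressible Navier-Stokes equations with variable density. Commun. Pure Appl. Math. \textbf{65}, 1458--1480 (2012)

\bibitem{DM19} Danchin, R., Mucha, P. B.: The incompressible Navier-Stokes equations in vacuum. Commun. Pure Appl. Math. \textbf{72}, 1351--1385 (2019)

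\bibitem{DS21} Denisova, I. V., Solonnikov, V. A.: Motion of a Drop in an Incompressible Fluid. Birkh\"auser, Cham (2021)

\bibitem{De97} Desjardins, B.: Regularity results for two-dimensional flows of multiphase viscous fluids. Arch. Ration. Mech. Anal. \textbf{137}, 135--158 (1997)

\bibitem{DL89} DiPerna, R. J., Lions, P.-L.: Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math. \textbf{98}, 511--547 (1989)

\bibitem{FN09} Feireisl, E., Novotn\'y, A.: Singular Limits in Thermodynamics of Viscous Fluids. Birkh\"auser, Basel (2009)

\bibitem{FH20} Fischer, J., Hensel, S.: Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension. Arch. Ration. Mech. Anal. \textbf{236}, 967--1087 (2020)

\bibitem{FJM02} Friesecke, G., James, R. D., M\"uller, S.: A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. Commun. Pure Appl. Math. \textbf{55}, 1461--1506 (2002)

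\bibitem{Ga11} Galdi, G. P.: An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems. Second edition. Springer, New York (2011)

\bibitem{GG23} Gancedo, F., Garc\'ia-Ju\'arez, E.: Global regularity of 2D Navier-Stokes free boundary with small viscosity contrast. Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40}, 1319--1352 (2023)

\bibitem{GT94} Giga, Y., Takahashi, S.: On global weak solutions of the nonstationary two-phase Stokes flow. SIAM J. Math. Anal. \textbf{25}, 876--893 (1994)

\bibitem{Ha99} Haj\l asz, P.: Pointwise Hardy inequalities. Proc. Amer. Math. Soc. \textbf{127}, 417--423 (1999)

\bibitem{HKT08} Haj\l asz, P., Koskela, P., Tuominen, H.: Sobolev embeddings, extensions and measure density condition. J. Funct. Anal. \textbf{254}, 1217--1234 (2008)

\bibitem{HSWZ} Hao, T., Shao, F., Wei, D., Zhang, Z.: Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density. Preprint (2024)

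\bibitem{HQSZ} Hou, T. Y., Qin, X., Song, P., Zhang, W.: A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations. arXiv:2611.06117 (2026)

\bibitem{Jo72} John, F.: Uniqueness of non-linear elastic equilibrium for prescribed boundary displacements and sufficiently small strains. Commun. Pure Appl. Math. \textbf{25}, 617--634 (1972)

\bibitem{JN61} John, F., Nirenberg, L.: On functions of bounded mean oscillation. Commun. Pure Appl. Math. \textbf{14}, 415--426 (1961)

\bibitem{Jo80} Jones, P. W.: Extension theorems for BMO. Indiana Univ. Math. J. \textbf{29}, 41--66 (1980)

\bibitem{LZ24} Liao, X., Zimmermann, R.: Global-in-time well-posedness for the two-dimensional incompressible Navier-Stokes equations with freely transported viscosity coefficient. Preprint (2024)

\bibitem{Li96} Lions, P.-L.: Mathematical Topics in Fluid Mechanics. Vol.~1. Incompressible Models. Oxford University Press, New York (1996)

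\bibitem{NP95} Nouri, A., Poupaud, F.: An existence theorem for the multifluid Navier-Stokes problem. J. Differential Equations \textbf{122}, 71--88 (1995)

\bibitem{PZ20} Paicu, M., Zhang, P.: Striated regularity of 2-D inhomogeneous incompressible Navier-St
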